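\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4,hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FS}{FS}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dbar}{\overline\partial}
\newcommand{\nb}{\overline\nabla}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
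\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The full spectrum of the Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate all the positive eigenvalues of the Berezin transform of a holomorphic Hermitian vector bundle over a compact prequantized K\"ahler manifold, including the exponentially small ones. Their logarithms are given by the spectrum of a curvature correction of the Kodaira Laplacian, with a remainder that is uniform in the index and optimal for every index. This extends the estimates of Ioos and Polterovich, which concern one fixed eigenvalue, and removes the scalar and K\"ahler-Einstein assumptions from their second order estimate. We deduce a Weyl law and the higher contraction rates of Donaldson's iterations on stable vector bundles.
\end{abstract}

\section{Introduction}

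A quantum system with a compact phase space has finitely many independent states, so quantization must erase the fine structure of classical observables. In \emph{Berezin-Toeplitz quantization}, this loss is measured by the \emph{Berezin transform}: its eigenvalues tell how much of an observable is left after it has been quantized and dequantized. On flat space, the Berezin transform is a heat operator \cite{Ber75}, and Donaldson suggested in \cite[\S\,4.2]{Don09} that this remains approximately true on a compact manifold. In this paper, we determine how far down the spectrum this approximation holds, and with what precision.

Let $(X,\omega,J)$ be a compact connected K\"ahler manifold of complex dimension $n$, with metric $\omega(\cdot,J\cdot)$ and volume form $d\nu=\omega^n/n!$. Let $(L,h^L)$ be a holomorphic Hermitian line bundle whose Chern curvature satisfies $\frac{\sqrt{-1}}{2\pi}R^L=\omega$, and let $(E,h^E)$ be a holomorphic Hermitian vector bundle. All metrics are smooth, and none is assumed real analytic. The \emph{space of quantum states} is $\cH_p=H^0(X,E_p)$, where $E_p=E\otimes L^p$, and its dimension $N_p$ is of order $p^n$. Write $P_p(x,y)$ for the kernel of the $L^2$-orthogonal projection $P_p$ onto $\cH_p$. The Berezin transform acts on sections $F$ of $\End(E)$ by
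\begin{equation}\label{Bdef}
\cB_pF(x)=\Big(\int_XP_p(x,y)F(y)P_p(y,x)\,d\nu(y)\Big)P_p(x,x)^{-1}.
\end{equation}
This is the operator of Ioos and Polterovich \cite[Def.\,3.1, Prop.\,3.3]{IP}, which we regard as a complex linear operator. Any other volume form can be absorbed into $h^E$. We list the eigenvalues of $\cB_p$ and of the \emph{Kodaira Laplacian} $\Box=2\dbar^*\dbar$ of $\End(E)$ with multiplicities, as
\[
1=\gamma_{0,p}\geq\gamma_{1,p}\geq\dots\geq0
\qquad\text{and}\qquad
0=\lambda_0\leq\lambda_1\leq\cdots.
\]

Our main result involves a correction of $\Box$ by curvature terms. In a local orthonormal frame $(w_j)$ of $T^{1,0}X$, write $R^E_{i\bar j}=R^E(w_i,\bar w_j)$ and $\Ric_{i\bar j}=R^{K_X^*}(w_i,\bar w_j)$, and let $\Ric(\omega)=\sqrt{-1}R^{K_X^*}$ be the Ricci form. For a $(0,1)$-form $\beta$ with values in $\End(E)$, set
\[
(\Theta\beta)_{\bar j}=\sum_i\big(\Ric_{i\bar j}\beta_{\bar i}+R^E_{i\bar j}\beta_{\bar i}+\beta_{\bar i}R^E_{i\bar j}\big),
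\qquad
\sigma_p=1+\frac1{4\pi p}\sum_j\big(\Ric_{j\bar j}+2R^E_{j\bar j}\big).
\]
With $\ip\cdot\cdot$ the $L^2$-product, let $\lambda_{0,p}\leq\lambda_{1,p}\leq\cdots$ be the eigenvalues of the quadratic form
\begin{equation}\label{Edef}
\cE_p(F)=2\ip{(\dbar F)\sigma_p}{\dbar F}-\frac1{2\pi p}\ip{\Theta\dbar F}{\dbar F}
\end{equation}
with respect to the squared norm $\ip{F\sigma_p}F$. By the min-max principle,
\begin{equation}\label{lkp}
\lambda_{k,p}=\lambda_k\big(1+O(p^{-1})\big)\quad\text{uniformly in }k.
\end{equation}
In Section \ref{proofsec}, we prove the following result.

\begin{theorem}\label{main}
There exist $C>0$ and $p_0$ such that for all $p\geq p_0$, the Berezin transform has rank $N_p^2$, and
\begin{equation}\label{mainest}
\Big|\log\gamma_{k,p}+\frac{\lambda_{k,p}}{4\pi p}\Big|\leq C\,\frac{\lambda_k^2}{p^3}
\qquad\text{for all }\ 0\leq k<N_p^2.
\end{equation}
The constants are uniform for $h^E$ in a $\mathcal C^\infty$-compact set of metrics.

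When $E$ is the trivial Hermitian line bundle, $\lambda_{k,p}/p$ can be replaced in \eqref{mainest} by the $k$-th Laplace-Beltrami eigenvalue of the K\"ahler form $p\,\omega+\frac1{4\pi}\Ric(\omega)$.
\end{theorem}

By \eqref{lkp} and Weyl's law, this gives in particular
\begin{equation}\label{first}
-\log\gamma_{k,p}=\frac{\lambda_k}{4\pi p}\Big(1+O\Big(\frac1p+\frac{k^{1/n}}{p^2}\Big)\Big),
\qquad 0\leq k<N_p^2.
\end{equation}
The heat operator therefore gives the asymptotics of $\log\gamma_{k,p}$ in the whole range $k=o(p^{2n})$. For $k$ of order $p^{2n}$, the remainder is comparable to the main term. This cannot be avoided: on $\C\mathbb P^1$, the left hand side of \eqref{mainest} is at least a constant times $\lambda_k^2/p^3$ for every $k$ and $p$ (Example \ref{sphere}).

For \emph{fixed} $k$, the estimate $\gamma_{k,p}=1-\lambda_k/4\pi p+O(p^{-2})$ is due to Ioos, Kaminker, Polterovich and Shmoish \cite[Th.\,3.1]{IKPS} when $E=\C$. They point out that their remainder is not uniform in $k$. Ioos and Polterovich \cite[Th.\,1.1]{IP} extended it to vector bundles. They also showed that if $E=\C$ and $\Ric(\omega)=c\,\omega$, then
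\begin{equation}\label{KE}
\gamma_{k,p}=1-\frac{\lambda_k}{4\pi p}+\frac{\lambda_k^2+2c\lambda_k}{32\pi^2p^2}+O(p^{-3}).
\end{equation}
Both statements follow from Theorem \ref{main} by fixing $k$. In the K\"ahler-Einstein case, it reads $\log\gamma_{k,p}=-\lambda_k/(4\pi p+c)+O(\lambda_k^2/p^3)$, which expands to \eqref{KE}.

For growing $k$, the best general result known to us is the estimate $\|\cB_p-e^{-\Box/4\pi p}\|=O(p^{-1})$, which goes back to Liu and Ma \cite{LM07}; see \cite[Prop.\,3.5]{IP}. It cannot distinguish eigenvalues smaller than $p^{-1}$ from zero, so it reaches only $O((p\log p)^n)$ of the $N_p^2$ positive eigenvalues. The whole spectrum is known on compact Hermitian symmetric spaces \cite{Zha98}, and optimal remainder estimates on projective spaces are given in \cite{ARS25}. For the Berezin transform on non-compact manifolds, see \cite{ILMM}. The following consequence of \eqref{first} is proved in Section \ref{proofsec}.

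\begin{cor}\label{weyl}
If $ps_p\to+\infty$ and $s_p/p\to0$, then
\[
\#\{k:\gamma_{k,p}\geq e^{-s_p}\}\sim\frac{\rk(E)^2\Vol(X)}{n!}\,(ps_p)^n.
\]
\end{cor}

For constant $s_p$, this is analogous to the Szeg\H o theorem of P\'erez-Esteva and Uribe \cite{PU18} for Lagrangian submanifolds of $\C^N$. At the scale $s_p\asymp p$, Finski \cite{Fin25} found the limiting distribution of the small eigenvalues of Toeplitz operators with bounded symbols.

In Section \ref{balsec}, we turn to \emph{Donaldson's iterations} towards $\nu$-balanced metrics on a stable bundle. Write $1=\beta_{0,p}\geq\beta_{1,p}\geq\cdots$ for the $N_p^2$ eigenvalues of the differential of Donaldson's map at a fixed point.

\begin{theorem}\label{don}
Assume that $E$ is Mumford stable, and let $\lambda_k$ be computed with its Hermite-Einstein metric. There exist $C>0$ and a sequence $\varepsilon_p\to0$ such that for all large $p$ and all $0\leq k<N_p^2$,
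\[
\Big|\log\beta_{k,p}+\frac{\lambda_k}{4\pi p}\Big|\leq\frac{\lambda_k}p\Big(\varepsilon_p+C\frac{\lambda_k}{p^2}\Big).
\]
\end{theorem}

The case $k=1$ is the convergence rate computed in \cite[Th.\,1.2\,(1)]{IP}, which Seyyedali \cite{Sey26} has extended to polystable bundles.

After the preliminaries of Section \ref{prelsec}, we treat the range $\lambda_k\leq p$ in Section \ref{lowsec} by refining the comparison of Liu and Ma. Expansions of the Bergman kernel hold only up to $O(p^{-\infty})$, so the small eigenvalues need another method, developed in Section \ref{highsec}. We view quantum observables as holomorphic sections over $X\times\overline X$, and join the Hilbert-Schmidt norm to the $L^2$-norm on the diagonal by a path of Gaussian norms. The key estimate, Proposition \ref{curv}, says that this path is almost a geodesic. It allows us to deduce the $k$-th eigenvalue at level $p$ from the $k$-th eigenvalue at level $\lceil\lambda_k\rceil$, where Section \ref{lowsec} applies.

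Several ideas in this argument come from earlier work. The expression of the curvature of a family of Bergman spaces through a $\dbar$-equation is due to Berndtsson \cite{Bern09}. Families of Gaussian norms on complexified manifolds appear in the work of Hall \cite{Hal94} and of Lempert and Sz\H oke \cite{LS14}. Finski \cite{Fin25} studies small eigenvalues by comparing the logarithm of an operator to a Toeplitz operator, as we do in Proposition \ref{logprop}. Our differential inequalities are an instance of the logarithmic convexity method \cite{AN67}.

\section{Berezin-Toeplitz quantization}\label{prelsec}

In this section, we recall the basic properties of the Berezin transform, then give a formula for Hankel operators that is used in both frequency ranges. Throughout, $p$ is large, and $C$ denotes constants independent of $p$, of $k$ and of the parameter $q$ introduced below. All the estimates we quote are uniform for $h^E$ in a $\mathcal C^\infty$-compact set, and hence so are the ones we deduce.

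\subsection{Berezin transform and Bergman kernel}

Set $\rho_p(x)=p^{-n}P_p(x,x)$ and $\cK_pF(x)=p^{-n}(P_pFP_p)(x,x)$, so that $\cB_pF=(\cK_pF)\rho_p^{-1}$. Let $d$ be the Riemannian distance, and fix $\delta>0$ small compared to the injectivity radius. For $d(x,y)<\delta$, let $\Pi(x,y)$ denote parallel transport from $y$ to $x$ along the shortest geodesic, in any of our bundles.

\begin{theorem}[\cite{DLM06,MM07,MM12}]\label{berg}
The sections $\rho_p$ and $\cK_pF$, for $F$ smooth, have asymptotic expansions in integer powers of $p^{-1}$ in every $\mathcal C^m$-norm, and $\rho_p=\sigma_p+O(p^{-2})$. For every $N$ and $d=d(x,y)<\delta$,
\begin{equation}\label{near}
\big|p^{-n}P_p(x,y)-e^{-\pi pd^2/2}\,\Pi(x,y)\big|\leq C_N\,p^{-1}(1+\sqrt p\,d)^{-N},
\end{equation}
while $P_p(x,y)=O(p^{-\infty})$ for $d(x,y)\geq\delta$.
\end{theorem}

The diagonal statements are in \cite[Th.\,0.1]{MM12}. Estimate \eqref{near} is the expansion of \cite[Th.\,4.18$'$]{DLM06} and \cite[Th.\,4.2.1]{MM07} with one point at the origin. Its term of order $p^{-1/2}$ vanishes in the K\"ahler case \cite[Rem.\,4.1.26]{MM07}.

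Let $Y=X\times\overline X$, with the product K\"ahler metric. The bundle $V_p=E_p\boxtimes E_p^*$ is holomorphic over $Y$. Taking Schwartz kernels identifies $\End(\cH_p)$ with $H^0(Y,V_p)$, and the Hilbert-Schmidt norm with the $L^2$-norm. The restriction to the diagonal $A\mapsto A|_X$ has adjoint $F\mapsto P_pFP_p$. Thus $\cK_p$ is non-negative, and its $k$-th eigenvalue is
\begin{equation}\label{kappa}
\kappa_{k,p}=\max_{\substack{U\subset H^0(Y,V_p)\\ \dim U=k+1}}\ \min_{A\in U\setminus0}\ \frac{\|A|_X\|^2_{L^2(X)}}{p^n\|A\|^2_{L^2(Y)}}
\end{equation}
for $k<N_p^2$, and zero otherwise. The $\gamma_{k,p}$ are the max-min values of the quotient $\ip{\cK_pF}F/\ip{F\rho_p}F$, so that
\begin{equation}\label{gk}
\gamma_{k,p}=\kappa_{k,p}\big(1+O(p^{-1})\big)\quad\text{uniformly in }k.
\end{equation}
Finally, if $(s_i)$ is an orthonormal basis of $\cH_p$, then
\begin{equation}\label{dirichlet}
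\ip{F\rho_p}F-\ip{\cK_pF}F=p^{-n}\sum_i\|(1-P_p)Fs_i\|^2.
\end{equation}
This vanishes for holomorphic $F$. Hence $\gamma_{k,p}\leq1$ for all $k$, with equality when $\lambda_k=0$.

\subsection{Hankel operators}\label{hankelsec}

Let $\Omega$ be a compact K\"ahler manifold, or a smoothly bounded pseudoconvex domain in one. Let $V$ be a holomorphic Hermitian bundle near $\overline\Omega$, let $P$ be the orthogonal projection onto its $L^2$ holomorphic sections over $\Omega$, and set $P^\perp=1-P$. We write $\nabla$ for the connection on $V$-valued tensors and $\nb$ for its $(0,1)$-part. Given $a>0$, define $R'$ and an operator $\cR$ on $V$-valued $(0,1)$-forms by
\[
R^V_{i\bar j}=a\delta_{ij}+R'_{i\bar j},\qquad
(\cR\eta)_{\bar j}=\sum_i(R'_{i\bar j}+\Ric_{i\bar j})\eta_{\bar i}.
\]
The Bochner-Kodaira formula on $(0,1)$-forms is
\begin{equation}\label{BK}
\cL:=\dbar\,\dbar^*+\dbar^*\dbar=\nb^*\nb+a+\cR.
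\end{equation}
Assume $|\cR|\leq a/2$. With the $\dbar$-Neumann boundary condition, $\cL$ is then self-adjoint and $\cL\geq a/2$; see \cite{Hor65} and \cite[\S\,1.4]{MM07}. If $f$ and $\dbar f$ are in $L^2$, we have $P^\perp f=\dbar^*\cL^{-1}\dbar f$, and so H\"ormander's estimate holds in the form
\begin{equation}\label{hor}
\|P^\perp f\|^2=\ip{\cL^{-1}\dbar f}{\dbar f}\leq\frac2a\|\dbar f\|^2.
\end{equation}
We refine it by inverting $\cL$ approximately on the first two Landau levels. The symbol $*$ stands for contractions with universal coefficients.

\begin{lem}\label{hankel}
Let $f$ be smooth on $\Omega$, with $f$ and $\beta=\dbar f$ in $L^2$. For a smooth compactly supported $(0,1)$-form $\beta_0$, set
\[
\eta=\frac{\beta_0}a-\frac{\nb^*\nb\beta_0}{2a^2},\qquad
\zeta=(\nb\,\nb^*-a)\nb\beta_0,\qquad
r=\beta-\beta_0+\frac{\nb^*\zeta}{2a^2}-\cR\eta.
\]
Then
\begin{equation}\label{hankelfla}
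\Big|\,\|P^\perp f\|^2-\frac1a\ip{\beta_0}\beta+\frac1{2a^2}\ip{\nb\beta_0}{\nb\beta}-\ip r\eta\Big|\leq\frac2a\|r\|^2,
\end{equation}
and
\begin{equation}\label{zeta}
\zeta=\nabla*\nb^2\beta_0+R'*\nb\beta_0+R^{T\Omega}*\nb\beta_0.
\end{equation}
\end{lem}

\begin{proof}
We have $(\nb^*\nb+a)\eta=\beta_0-\nb^*\zeta/2a^2$, so $r=\beta-\cL\eta$. As $\eta$ has compact support, it lies in the domain of $\cL$, and
\[
\ip{\cL^{-1}\beta}\beta=\ip\eta\beta+\ip r\eta+\ip r{\cL^{-1}r}.
\]
This gives \eqref{hankelfla}. With $\xi=\nb\beta_0$, we also have
\[
(\nb\,\nb^*\xi)_{\bar j}=-\sum_i\nabla_i\nabla_{\bar j}\xi_{\bar i}+\sum_i[\nabla_i,\nabla_{\bar j}]\xi_{\bar i}.
\]
The part $a\delta_{ij}$ of the curvature contributes $a\xi_{\bar j}$ to the last sum, which gives \eqref{zeta}.
\end{proof}

We will also use the following form of Cauchy's inequalities. Suppose that $V$ is a fixed bundle twisted by a line bundle with local weights $e^{-q\phi}$, where $\phi$ stays in a $\mathcal C^\infty$-bounded set. If $A$ is holomorphic on the ball $B=B(z,q^{-1/2})$, then
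\begin{equation}\label{cauchy}
\sum_{j=0}^2q^{-j}|\nabla^jA(z)|^2\leq\frac C{\Vol(B)}\int_B|A|^2.
\end{equation}
Indeed, a change of holomorphic frame removes the $1$-jet of $\phi$ at $z$. After rescaling $B$ to unit size, the weight is then bounded with all its derivatives.

\section{Spectral estimates at low frequency}\label{lowsec}

The goal of this section is Proposition \ref{low}, which gives \eqref{mainest} for $\lambda_k\leq p$. We write $\tau=1/4\pi p$ and work with two self-adjoint operators on $L^2(X,\End(E))$, defined by
\[
\widetilde\cB_pF=\cK_p(F\rho_p^{-1/2})\rho_p^{-1/2},\qquad
\ip{\Box_pF}F=\cE_p(F\sigma_p^{-1/2}).
\]
Their eigenvalues are $\gamma_{k,p}$ and $\lambda_{k,p}$. We have $\Box_p=\Box+p^{-1}\Lambda_p\geq0$, where $\Lambda_p$ is a second order operator whose coefficients have expansions in powers of $p^{-1}$. In particular, the elliptic estimates for $\Box_p$ are uniform in $p$.

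\subsection{Second order expansion}

\begin{prop}\label{second}
For every smooth $F$, we have in $\mathcal C^0$-norm
\[
\widetilde\cB_pF=\Big(1-\tau\Box_p+\frac{\tau^2}2\Box^2\Big)F+O(p^{-3}).
\]
\end{prop}

\begin{proof}
Let $s\in\cH_p$ have norm $1$. Apply Lemma \ref{hankel} on $X$ with $V=E_p$, $a=2\pi p$, $f=Fs$ and $\beta_0=\beta=(\dbar F)s$. We have $\nb^j\beta=(\nb^j\dbar F)s$, and $\|\nabla^js\|\leq Cp^{j/2}$ for $j\leq2$ by \eqref{cauchy}. Using \eqref{zeta}, we get
\[
\|\zeta\|\leq Cp^{1/2},\quad\|\nb^*\zeta\|\leq Cp,\quad\|\eta-\beta/a\|\leq Cp^{-3/2},\quad\|r\|\leq Cp^{-1}.
\]
It follows that
\[
\ip r\eta=\frac{\ip\zeta{\nb\beta}}{2a^3}-\frac{\ip{\cR\beta}\beta}{a^2}+O(p^{-5/2})
=-\frac{\ip{\cR\beta}\beta}{a^2}+O(p^{-5/2}).
\]
Sum \eqref{hankelfla} over an orthonormal basis of $\cH_p$. Since $1/a=2\tau$, the quantity \eqref{dirichlet} equals
\[
2\tau\ip{(\dbar F)\rho_p}{\dbar F}-2\tau^2\|\nb\,\dbar F\|^2-4\tau^2\ip{\cR\,\dbar F}{\dbar F}+O(p^{-5/2}),
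\]
where $R^E$ acts in $\cR$ by left multiplication. The curvature of $\End(E)$ acts by the commutator with $R^E$, so the Bochner-Kodaira formula for $\End(E)$ gives
\[
\tfrac14\|\Box F\|^2=\|\nb\,\dbar F\|^2+\ip{(2\cR-\Theta)\dbar F}{\dbar F}.
\]
Hence, uniformly for $F$ in $\mathcal C^\infty$-bounded sets,
\[
\ip{F\rho_p}F-\ip{\cK_pF}F=\tau\cE_p(F)-\frac{\tau^2}2\|\Box F\|^2+O(p^{-5/2}).
\]
Apply this to $F\rho_p^{-1/2}=F\sigma_p^{-1/2}+O(p^{-2})$ and polarize. We obtain the stated identity weakly, with remainder $O(p^{-5/2})$. By Theorem \ref{berg}, both sides have $\mathcal C^0$-expansions in integer powers of $p^{-1}$. Their coefficients therefore agree up to order $p^{-2}$.
\end{proof}

\subsection{Comparison with the heat operator}

The next lemma turns an expansion for fixed $F$ into an estimate of operators.

\begin{lem}\label{taylor}
Let $\cM_p$ be operators on sections of $\End(E)$ with smooth kernels satisfying
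\begin{equation}\label{kerbound}
|\cM_p(x,y)|\leq C_N\,p^{n-1}\big(1+\sqrt p\,d(x,y)\big)^{-N}\quad\text{for every }N.
\end{equation}
Let $\cD_p$ be differential operators of order at most $3$, and assume that $\cM_pF=\cD_pF+O(p^{-3})$ in $\mathcal C^0$-norm for each smooth $F$. Then
\[
\|\cM_pF\|\leq Cp^{-1}\|F\|,\qquad\|(\cM_p-\cD_p)F\|\leq Cp^{-3}\|F\|_{H^4}.
\]
\end{lem}

\begin{proof}
The first bound is Schur's test. For the second, the kernel is $O(p^{-3})$ where $d(x,y)\geq\delta$. Elsewhere, write $y=\exp_x(\ell v)$ with $|v|=1$, and expand $F$ to third order along the geodesic, using parallel transport. The Taylor polynomial contributes $\cD'_pF(x)$ to $\cM_pF(x)$, for a differential operator $\cD'_p$ of order at most $3$. The Taylor remainder contributes at most
\[
Cp^{n-1}\int_0^\delta\frac{\ell^{2n+3}}{(1+\sqrt p\,\ell)^{2n+5}}\int_0^1\int_{|v|=1}|\nabla^4F|(\exp_x(s\ell v))\,dv\,ds\,d\ell.
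\]
The geodesic flow preserves the Liouville measure of the unit tangent bundle, so the innermost integral has $L^2$-norm in $x$ at most $C\|\nabla^4F\|$. Thus $\cM_p-\cD'_p$ is $O(p^{-3})$, both from $H^4$ to $L^2$ and from $\mathcal C^4$ to $\mathcal C^0$.

In particular, $(\cD_p-\cD'_p)F=O(p^{-3})$ in $\mathcal C^0$-norm for each smooth $F$. Choosing finitely many $F$ whose $3$-jets span at every point, we see that the coefficients of $\cD_p-\cD'_p$ are uniformly $O(p^{-3})$.
\end{proof}

\begin{prop}\label{low}
For all $k\geq0$,
\[
\big|\gamma_{k,p}-e^{-\tau\lambda_{k,p}}\big|\leq C\min\big(\lambda_k^2p^{-3},\,p^{-1}\big).
\]
\end{prop}

\begin{proof}
As $X$ is K\"ahler, $\Box-\nabla^*\nabla$ has order zero. By \cite[Th.\,2.26, 2.30]{BGV04}, the kernel of $e^{-\tau\Box}$ is then
\[
p^ne^{-\pi pd^2}\big(\Pi(x,y)+O(p^{-1}+d^2)\big)+O(p^{-\infty})
\]
for $d<\delta$, and $O(p^{-\infty})$ elsewhere. By \eqref{near}, the operator $\cM_p=\widetilde\cB_p-e^{-\tau\Box}$ satisfies \eqref{kerbound}. By Proposition \ref{second}, Lemma \ref{taylor} applies to it with $\cD_p=-\tau p^{-1}\Lambda_p$.

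The two conclusions of that lemma also hold, with the same $\cD_p$, for
\[
e^{-\tau\Box_p}-e^{-\tau\Box}=-\frac1p\int_0^\tau e^{-(\tau-s)\Box_p}\Lambda_p\,e^{-s\Box}\,ds.
\]
Indeed, $\Lambda_p$ is uniformly bounded from $H^1$ to $H^{-1}$, so the integrand has norm at most $Cs^{-1/2}(\tau-s)^{-1/2}$ on $L^2$. It also differs from $\Lambda_p$ by $O(\tau)$ as an operator from $H^4$ to $L^2$. The self-adjoint operator $\mathcal S=\widetilde\cB_p-e^{-\tau\Box_p}$ therefore satisfies
\[
\|\mathcal SF\|\leq Cp^{-1}\|F\|,\qquad\|\mathcal SF\|\leq Cp^{-3}\|(1+\Box_p)^2F\|.
\]
Split $F$ according to whether the eigenvalues of $1+\Box_p$ are below or above $p$. This gives $\mathcal S^2\leq Cp^{-6}\min(1+\Box_p,p)^4$. The square root is operator monotone, so with $Z=1-e^{-\tau\Box_p}$ we get
\[
\pm\mathcal S\leq Cp^{-3}\min(1+\Box_p,p)^2\leq C'\big(p^{-1}Z^2+p^{-3}\big).
\]
Now $1-\widetilde\cB_p=Z-\mathcal S$, and the functions $z\mapsto z\pm C'z^2/p$ are increasing on $[0,1]$. The min-max principle gives
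\[
\big|\gamma_{k,p}-e^{-\tau\lambda_{k,p}}\big|\leq C'p^{-1}\big(1-e^{-\tau\lambda_{k,p}}\big)^2+C'p^{-3}.
\]
The positive $\lambda_k$ are bounded away from $0$, so \eqref{lkp} gives the result for them. If $\lambda_k=0$, the left hand side vanishes.
\end{proof}

\section{Spectral estimates at high frequency}\label{highsec}

In this section, we interpolate between the two norms in \eqref{kappa}. Section \ref{gausssec} estimates the curvature of the interpolation, Section \ref{convsec} draws the spectral consequences, and Section \ref{proofsec} completes the proof of Theorem \ref{main}.

\subsection{Gaussian norms around the diagonal}\label{gausssec}

Near the diagonal of $Y$, define a function $D$ and a section $\mathbf e$ of $L\boxtimes L^*$ by
\[
D(x,y)=\pi d(x,y)^2,\qquad\mathbf e(x,y)=e^{-D(x,y)/2}\,\Pi(x,y).
\]

\begin{lem}\label{geom}
We have $|\dbar D|^2=4\pi D$. In orthonormal frames of $T^{1,0}Y$,
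\[
\nabla^3D=O(D^{1/2}),\qquad D_{i\bar j}=2\pi\delta_{ij}+O(D),\qquad|\nb\,\dbar D|^2=8\pi^2n+O(D).
\]
Furthermore, $|\dbar\mathbf e|\leq CD^{3/2}|\mathbf e|$.
\end{lem}

\begin{proof}
The first identity holds because $d$ has unit gradient in each variable. In normal coordinates at $x_0\in X$, we have $d(Z,Z')^2=|Z-Z'|^2+O(|(Z,Z')|^4)$, and $(Z,Z')$ are normal coordinates on $Y$. So on the diagonal, $\nabla^3D$ vanishes and $\nabla^2D$ takes its Euclidean value. The tensors $D_{i\bar j}-2\pi\delta_{ij}$ and $|\nb\,\dbar D|^2-8\pi^2n$ thus vanish there with their first derivatives.

Next, fix $y$ and take normal coordinates $z\in\C^n\simeq T_yX$. As $R^L$ and $J$ are parallel, their coefficients are constant up to $O(|z|^2)$. The connection form of $L$ in the radial frame $\Pi(\cdot,y)$ is then $\frac\pi2\sum(z_jd\bar z_j-\bar z_jdz_j)+O(|z|^3)$. Hence
\[
\nabla_x\mathbf e=\Big(-\pi\sum\bar z_jdz_j+O(|z|^3)\Big)\mathbf e,
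\]
whose $(0,1)$-part is $O(|z|^3)\mathbf e$. The second variable is handled by the symmetry $\mathbf e(y,x)=\mathbf e(x,y)^*$.
\end{proof}

Fix $\varepsilon>0$ small, so that $D$ is strictly plurisubharmonic near the closure of $\Omega=\{D<\varepsilon\}$. Fix a cutoff $\chi\in\mathcal C^\infty_c(\Omega)$ equal to $1$ near the diagonal. Let $\cA_p$ be the space of $L^2$ holomorphic sections of $V_p$ over $\Omega$. It is infinite dimensional, since $\overline\Omega$ has a Stein neighbourhood. For a real number $q\geq p$, we always write
\[
t=1/q,\qquad G=qD-n,\qquad W=1+qD.
\]
We multiply the metric of $V_p$ by $e^{-(q-p)D}$, and set
\[
Q_t(A)=\|A\|_t^2=q^n\int_\Omega|A|_{V_p}^2\,e^{-(q-p)D}.
\]
Pointwise norms, connections and the projection $P$ onto $\cA_p$ refer to this new metric. For $A\in H^0(Y,V_p)$, we have
\begin{equation}\label{ends}
Q_{1/p}(A)=p^n\|A\|^2_{L^2(\Omega)},\qquad\lim_{t\to0}Q_t(A)=\|A|_X\|^2_{L^2(X)}.
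\end{equation}
In the notation of Section \ref{hankelsec}, take $a=2\pi q$. Then $R'_{i\bar j}=R^{E\boxtimes E^*}_{i\bar j}+(q-p)(D_{i\bar j}-2\pi\delta_{ij})$, and Lemma \ref{geom} gives
\begin{equation}\label{Rbound}
|R'|+|\cR|\leq CW,\qquad|\nabla R'|\leq Cq^{1/2}W^{1/2}.
\end{equation}
We choose $\varepsilon$ so small that $|\cR|\leq a/2$ on $\Omega$ for all large $p$ and all $q\geq p$.

Consider the bounded self-adjoint Toeplitz operators on $(\cA_p,\|\cdot\|_t)$ given by
\[
H_tA=qP(GA),\qquad TA=P(WA)=(tH_t+n+1)A.
\]
Note that $T\geq1$. Differentiating the weight $t^{-n}e^{-D/t}$ in $t$, we find
\begin{equation}\label{derivs}
Q'_t(A)=\ip{H_tA}A_t,\qquad Q''_t(A)=q^2\ip{(G^2-2qD+n)A}A_t.
\end{equation}

\begin{lem}\label{moments}
For $A\in\cA_p$, we have $\|WA\|_t\leq C\|TA\|_t$ and $\|W^{3/2}A\|_t\leq C\|T^2A\|_t$.
\end{lem}

\begin{proof}
We drop the index $t$. Since $|\dbar W|^2\leq4\pi qW$, estimate \eqref{hor} gives $\|P^\perp W^jA\|\leq C\|W^{j-1/2}A\|$ for $j=1,2$. Thus
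\[
\|WA\|^2\leq\|TA\|^2+C\ip{TA}A\leq C\|TA\|^2.
\]
In the same way,
\begin{align*}
\|W^{3/2}A\|^2&=\ip{W^2A}{TA}+\ip{P^\perp W^2A}{P^\perp WA}\\
&\leq\|WA\|\,\|WTA\|+C\|W^{3/2}A\|\,\|WA\|.
\end{align*}
The second bound follows by applying the first to $A$ and $TA$.
\end{proof}

On flat space, $H_t$ is the holomorphic extension of $\Box/4\pi$ and does not depend on $t$. The following estimate replaces this fact on a general manifold.

\begin{prop}\label{curv}
There is $C_0>0$ such that for all $0<t\leq1/p$ and $A\in\cA_p$,
\begin{equation}\label{curvest}
\big|Q''_t(A)-\|H_tA\|_t^2\big|\leq C_0\big(t\|H_tA\|_t^2+t^{-1}\|A\|_t^2\big).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{derivs}, the quantity to be estimated is $q^2$ times the left hand side of
\begin{equation}\label{goal}
\big|\,\|P^\perp GA\|^2-\ip{(2qD-n)A}A\big|\leq Cq^{-1}\|WA\|^2.
\end{equation}
By Lemma \ref{moments}, it is enough to prove \eqref{goal}.

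Set $M=|A|+q^{-1/2}|\nabla A|+q^{-1}|\nabla^2A|$ on the support of $\chi$, and $M=|A|$ elsewhere. The function $W$ varies by a bounded factor on balls of radius $q^{-1/2}$. So \eqref{cauchy} and Fubini's theorem give $\|WM\|\leq C\|WA\|$.

Apply Lemma \ref{hankel} to $f=GA$, with $\beta=q\,\dbar D\otimes A$ and $\beta_0=\chi\beta$. As $A$ is holomorphic, $\nb^j\beta_0=q\,\nb^j(\chi\dbar D)\otimes A$. We have $|\nb^2(\chi\dbar D)|\leq CD^{1/2}$ by Lemma \ref{geom}, and $|1-\chi|\leq CD$. Using $D\leq W/q$, we obtain the pointwise bounds
\begin{gather*}
|\beta_0|\leq Cq^{1/2}W^{1/2}M,\qquad|\nb\beta_0|\leq CqM,\qquad|\nabla\nb\beta_0|\leq Cq^{3/2}M,\\
|\nabla^2\nb^2\beta_0|\leq Cq^{3/2}W^{1/2}M,\qquad|\beta-\beta_0|\leq Cq^{-1/2}W^{3/2}M.
\end{gather*}
By \eqref{zeta} and \eqref{Rbound}, they give $|\nb^*\zeta|\leq Cq^{3/2}WM$, and then
\[
|\eta|\leq Cq^{-1/2}W^{1/2}M,\qquad|r|\leq Cq^{-1/2}W^{3/2}M.
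\]
Since $W\leq Cq$ on $\Omega$, it follows that
\[
|\ip r\eta|+\frac2a\|r\|^2\leq Cq^{-1}\|WM\|^2\leq Cq^{-1}\|WA\|^2.
\]
By Lemma \ref{geom}, the integrand of $\frac1a\ip{\beta_0}\beta-\frac1{2a^2}\ip{\nb\beta_0}{\nb\beta}$ is
\[
\big(2qD\chi-n+O(D)\big)|A|^2=\big(2qD-n+O(W^2/q)\big)|A|^2.
\]
Thus \eqref{hankelfla} gives \eqref{goal}.
\end{proof}

\subsection{Logarithmic convexity}\label{convsec}

Proposition \ref{curv} will lead three times to the differential inequality
\begin{equation}\label{ric}
y'\geq-C_0(ty^2+t^{-1})\quad\text{almost everywhere on }(0,1/p].
\end{equation}

\begin{lem}\label{ode}
There is $c_1>0$ with the following property. Let $y$ be locally Lipschitz and satisfy \eqref{ric}, and assume $y(1/p)\leq b$ with $|b|\leq c_1p^2$. Then for $0<t\leq1/p$,
\[
y(t)\leq b+C\Big(\frac{b^2}{p^2}+\log\frac1{pt}\Big),\qquad
\int_t^{1/p}y\leq b\Big(\frac1p-t\Big)+C\Big(\frac{b^2}{p^3}+\frac1p\Big).
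\]
\end{lem}

\begin{proof}
Take $c_1=1/4C_0$ and $z(t)=b+4C_0\big(b^2(p^{-2}-t^2)+\log\frac1{pt}\big)$. Then $|z|\leq2|b|+4C_0/pt$, so $tz^2\leq8b^2t+t^{-1}$ for large $p$. Hence
\[
z'=-C_0(8b^2t+4t^{-1})\leq-C_0(tz^2+t^{-1}).
\]
Thus $(y-z)'\geq-C_0t(y+z)(y-z)$, and $y-z\leq0$ at $t=1/p$. Gronwall's lemma gives $y\leq z$ on $(0,1/p]$. This is the first bound, and the second follows by integration.
\end{proof}

Let $\mu_k(p,q)$ be the $k$-th min-max value of $H_t$, that is,
\[
\mu_k(p,q)=\inf_{\substack{U\subset\cA_p\\ \dim U=k+1}}\ \max_{A\in U\setminus0}\frac{\ip{H_tA}A_t}{\|A\|_t^2}.
\]
We do not need it to be an eigenvalue. We only use that the spectral subspace of $H_t$ for $(-\infty,\mu_k)$ has dimension at most $k$, and that the one for $(-\infty,\mu_k+1]$ has dimension at least $k+1$.

Define $S_t$ by $\ip\cdot\cdot_t=\ip{S_t\,\cdot}\cdot_{1/p}$. It is positive, invertible and smooth in $t$ for the operator norm, and $H_t=S_t^{-1}S'_t$. The squared dual norm is $Q^*_t(A)=\ip{S_t^{-1}A}A_{1/p}$.

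\begin{prop}\label{three}
For $A\in\cA_p\setminus0$, each of the functions
\[
\frac d{dt}\log Q_t(A),\qquad\frac d{dt}\log Q^*_t(A),\qquad\pm\mu_k(p,1/t)
\]
is locally Lipschitz and satisfies \eqref{ric}.
\end{prop}

\begin{proof}
For $y=Q'_t/Q_t$, estimate \eqref{curvest} gives
\begin{equation}\label{yprime}
y'\geq(1-C_0t)\frac{\|H_tA\|_t^2}{\|A\|_t^2}-y^2-\frac{C_0}t.
\end{equation}
The quotient is at least $y^2$ by the Cauchy-Schwarz inequality, and $C_0t\leq1$. This proves \eqref{ric}.

For the second function, set $A_t=S_t^{-1}A$, so that $A'_t=-H_tA_t$. Then
\[
Q^*_t(A)=\|A_t\|_t^2,\quad(Q^*_t)'(A)=-\ip{H_tA_t}{A_t}_t,\quad(Q^*_t)''(A)=2\|H_tA_t\|_t^2-Q''_t(A_t).
\]
The other half of \eqref{curvest} gives \eqref{yprime} with $A_t$ in place of $A$, and we conclude as before.

For the third, differentiating the first identity of \eqref{derivs} gives $\ip{H'_tA}A_t=Q''_t(A)-\|H_tA\|_t^2$. Solve $\Phi'_t=-\frac12H_t\Phi_t$ with $\Phi_{1/p}=1$. Then $\Phi_t$ is unitary from $\|\cdot\|_{1/p}$ to $\|\cdot\|_t$, and $\widehat H_t=\Phi_t^{-1}H_t\Phi_t$ has derivative $\Phi_t^{-1}H'_t\Phi_t$. By \eqref{curvest}, as $s\to0$ with $t$ fixed,
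\[
\pm(\widehat H_{t+s}-\widehat H_t)\leq|s|\,C_0(t\widehat H_t^2+t^{-1})+o(s).
\]
For small $s$, the functions $x\mapsto x\pm|s|C_0tx^2$ are increasing on the spectrum of $\widehat H_t$, which is bounded. The min-max values are locally Lipschitz in $t$, and the min-max principle now gives $|\frac d{dt}\mu_k|\leq C_0(t\mu_k^2+t^{-1})$ almost everywhere.
\end{proof}

We can now express $\log\kappa_{k,p}$ through the Toeplitz operator $H_{1/p}$.

\begin{prop}\label{logprop}
There is $c_2>0$ such that for all $k\geq0$ and $|b|\leq c_2p^2$:
\begin{enumerate}
\item if $\mu_k(p,p)\geq b$, then $-p\log\kappa_{k,p}\geq b-C(1+b^2/p^2)$;
\item if $\mu_k(p,p)\leq b$, then $-p\log\kappa_{k,p}\leq b+C(1+b^2/p^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. We may assume $\kappa_{k,p}>0$. The spectral subspace of $H_{1/p}$ for $[b,\infty)$ has codimension at most $k$. For nonzero $A$ in it, $\frac d{dt}\log Q^*_t(A)\leq-b$ at $t=1/p$. Lemma \ref{ode} and Proposition \ref{three} give
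\[
\ip{S_t^{-1}A}A_{1/p}\geq\theta_t\|A\|^2_{1/p},\qquad
\log\theta_t=b\Big(\frac1p-t\Big)-C\Big(\frac{b^2}{p^3}+\frac1p\Big).
\]
So the spectral subspace of $S_t$ for $(\theta_t^{-1},\infty)$ has dimension at most $k$.

Let $U$ realize the maximum in \eqref{kappa}. It embeds in $\cA_p$ by restriction, so it contains a section $A$ orthogonal to this spectral subspace, with $Q_{1/p}(A)=1$. Then $Q_t(A)\leq\theta_t^{-1}$. The limit in \eqref{ends} is uniform on the unit sphere of $U$, and $p^n\|A\|^2_{L^2(Y)}\geq1$. Letting $t\to0$ gives $\kappa_{k,p}\leq\theta_0^{-1}$.

\smallskip
2. We first note that $|G|\leq CW\leq Cq$. Hence for $L^2$ sections $f,\tilde f$ over $\Omega$ with $\|f\|_t=1$ and $\|\tilde f-f\|_t\leq\alpha\leq\frac12$,
\begin{equation}\label{pert}
\Big|\frac{\ip{G\tilde f}{\tilde f}_t}{\|\tilde f\|_t^2}-\ip{Gf}f_t\Big|\leq C\big(\alpha\|Wf\|_t+q\alpha^2\big).
\end{equation}
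Take $q=p$ and set $m=1+|b|/p$. Let $U$ be a subspace of dimension $k+1$ of the spectral subspace of $H_{1/p}$ for $(-\infty,b+1]$, and let $A\in U$ have norm $1$. By Lemma \ref{moments}, $\|WA\|_{1/p}\leq Cm$.

Extend $A$ by zero to $Y$, and let $\tilde A$ be the orthogonal projection of $\chi A$ on $H^0(Y,V_p)$. On $\Omega$, we have $|1-\chi|+|\dbar\chi|\leq CW/p$. So \eqref{hor}, applied on $Y$, gives
\[
p^{n/2}\|\tilde A-A\|_{L^2(Y)}\leq Cm/p.
\]
This is at most $1/2$ if $c_2$ is small. Then $A\mapsto\tilde A$ is injective on $U$, and both $Q_{1/p}(\tilde A)$ and $p^n\|\tilde A\|^2_{L^2(Y)}$ equal $e^{O(m/p)}$. By \eqref{pert},
\[
\frac d{dt}\Big|_{t=1/p}\log Q_t(\tilde A)\leq\tilde b:=b+Cm^2.
\]
We have $|\tilde b|\leq Cpm$, and $|\tilde b|\leq c_1p^2$ if $c_2$ is small. Lemma \ref{ode}, Proposition \ref{three} and \eqref{ends} give
\[
\|\tilde A|_X\|^2_{L^2(X)}\geq e^{-(b+Cm^2)/p}\,p^n\|\tilde A\|^2_{L^2(Y)}.
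\]
The result follows from \eqref{kappa}.
\end{proof}

The last ingredient compares two different levels of quantization.

\begin{prop}\label{level}
If $q\geq p$ is an integer and $\mu_k(q,q)\leq q$, then $|\mu_k(p,q)-\mu_k(q,q)|\leq C$.
\end{prop}

\begin{proof}
Equip the $L^2$ sections of $V_p$ and of $V_q$ over $\Omega$ with their respective norms $\|\cdot\|_{1/q}$. Since $|\mathbf e|^2=e^{-D}$, multiplication by $\mathbf e^{p-q}$ is unitary from the second space to the first. It commutes with $G$ and $W$.

Let $A\in\cA_q$ be a unit vector in the spectral subspace of $H_{1/q}$ for $(-\infty,\mu_k(q,q)+1]$. Lemma \ref{moments} gives $\|W^{3/2}A\|\leq C$. Set $f=\mathbf e^{p-q}A$, and let $P$ be the projection on $\cA_p$. By \eqref{hor} and Lemma \ref{geom},
\[
\|f-Pf\|\leq Cq^{-1/2}\,q\,\|D^{3/2}A\|\leq Cq^{-1}.
\]
Thus $A\mapsto Pf$ is injective on this subspace, and \eqref{pert} gives $\mu_k(p,q)\leq\mu_k(q,q)+C$. In particular $\mu_k(p,q)\leq2q$, so the same argument applies from $\cA_p$ to $\cA_q$, with $\mathbf e^{q-p}$. This gives the reverse inequality.
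\end{proof}

\subsection{Smallest eigenvalue and proof of Theorem \ref{main}}\label{proofsec}

At the bottom of the spectrum, a rough bound is enough. It comes from a standard argument of pluripotential theory.

\begin{lem}\label{bottom}
For all $k<N_p^2$, we have $\kappa_{k,p}\geq e^{-Cp}$.
\end{lem}

\begin{proof}
Let $A\in H^0(Y,V_p)$ satisfy $\sup|A|=1$, and set $u=p^{-1}\log|A|^2$. The curvature of $V_p$ is $O(p)$, so $\sqrt{-1}\partial\dbar u\geq-C\omega_Y$. As $\sup u=0$, Green's formula gives $\|u\|_{L^1(Y)}\leq C$.

Take a holomorphic chart $z$ on $X$. The components of $(z(x)+\bar z(y))/2$ and $(z(x)-\bar z(y))/2\sqrt{-1}$ form a holomorphic chart $\xi$ on $Y$, in which the diagonal is $\R^{2n}$. After rescaling, it contains the closed unit polydisc. For $C'$ large, $v=u+C'(|\xi|^2-2n)$ is plurisubharmonic and $v\leq u\leq0$ there.

By the $L^1$-bound, there is a point $\xi$ with $|\xi_j-\sqrt{-1}/2|<1/4$ for all $j$ and $v(\xi)\geq-C$. The harmonic measure of the upper half-disc at $\xi_j$ dominates a fixed multiple $c\,dx$ of Lebesgue measure on $[-\frac12,\frac12]$. Subharmonicity in each variable then gives
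\[
-C\leq v(\xi)\leq c^{2n}\int_{[-1/2,1/2]^{2n}}u\,dx.
\]
By Jensen's inequality, $\|A|_X\|^2_{L^2(X)}\geq e^{-Cp}$, and we conclude by \eqref{kappa}.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{main}.}
The statement on the rank follows from Lemma \ref{bottom} and \eqref{gk}. Write $\lambda=\lambda_k$. We distinguish three ranges, with a small constant $c>0$ fixed below.

If $\lambda\leq p$, then $e^{-\lambda_{k,p}/4\pi p}\geq e^{-1}$, and \eqref{mainest} follows from Proposition \ref{low} by taking logarithms.

Assume now that $p<\lambda\leq cp^2$, and set $q=\lceil\lambda\rceil$. Proposition \ref{low} at level $q$, together with \eqref{lkp} and \eqref{gk}, gives
\[
-q\log\kappa_{k,q}=\frac\lambda{4\pi}+O(1).
\]
Apply Proposition \ref{logprop} at level $q$ with $b=\lambda/4\pi\pm C_1$, where $C_1$ is a large constant. For large $p$ we have $|b|\leq q$, so the errors there are bounded independently of $C_1$. This forces $|\mu_k(q,q)-\lambda/4\pi|\leq C_1$. By Proposition \ref{level},
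\begin{equation}\label{mupq}
\mu_k(p,q)=\frac\lambda{4\pi}+O(1).
\end{equation}
Next, set $b_\pm=\lambda/4\pi\pm C_2\lambda^2/p^2$, and require $c\leq\min(c_1,c_2,1/2C_2)$, so that $|b_\pm|\leq\lambda$. Note that $1$ and $\log(q/p)$ are both at most $\lambda^2/p^2$. If $\mu_k(p,p)\leq b_-$, then Lemma \ref{ode} applied to $\mu_k(p,1/t)$ gives
\[
\mu_k(p,q)\leq\frac\lambda{4\pi}-(C_2-C)\frac{\lambda^2}{p^2},
\]
with $C$ independent of $C_2$. This contradicts \eqref{mupq} if $C_2$ is large. Using $-\mu_k(p,1/t)$, we exclude $\mu_k(p,p)\geq b_+$ in the same way. We fix such a $C_2$, and then $c$. As $b_-<\mu_k(p,p)<b_+$, Proposition \ref{logprop} at level $p$ gives
\[
-p\log\kappa_{k,p}=\frac\lambda{4\pi}+O\Big(\frac{\lambda^2}{p^2}\Big).
\]
Replacing $\kappa_{k,p}$ by $\gamma_{k,p}$ costs $O(1)$ by \eqref{gk}, and replacing $\lambda$ by $\lambda_{k,p}$ costs $O(\lambda/p)$ by \eqref{lkp}. Both are $O(\lambda^2/p^2)$, which proves \eqref{mainest} in this range.

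Finally, if $\lambda>cp^2$ and $k<N_p^2$, then $|\log\gamma_{k,p}|\leq Cp$ by Lemma \ref{bottom}. Each of the two terms on the left of \eqref{mainest} is then $O(\lambda^2/p^3)$.

It remains to consider the trivial line bundle. The K\"ahler form $\omega+\Ric(\omega)/4\pi p$ has volume form $(\sigma_p+O(p^{-2}))\,d\nu$, and its metric on $(0,1)$-forms is given by $1-\Theta/4\pi p+O(p^{-2})$. Its Rayleigh quotient is thus $\cE_p(F)/\ip{F\sigma_p}F$ up to a factor $1+O(p^{-2})$. So the $k$-th eigenvalue of $p\,\omega+\Ric(\omega)/4\pi$ is $\lambda_{k,p}/p+O(\lambda_k/p^3)$. This is enough, since $\lambda_k\leq C\lambda_k^2$ for all $k$.
\qed

\medskip\noindent{\bf Proof of Corollary \ref{weyl}.}
Let $M_p$ be the right hand side, so that $M_p\to+\infty$ and $M_p=o(p^{2n})$. For $0<\alpha<1$, set $k_\pm=\lfloor(1\pm\alpha)M_p\rfloor$. Weyl's law for $\Box$ gives $\lambda_{k_\pm}\sim4\pi ps_p(1\pm\alpha)^{1/n}$. Then $-\log\gamma_{k_\pm,p}\sim s_p(1\pm\alpha)^{1/n}$ by \eqref{first}. For large $p$, the number to be estimated therefore lies between $k_-$ and $k_+$.
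\qed

\section{Balanced metrics}\label{balsec}

In this section, we deduce Theorem \ref{don} from the uniformity of Theorem \ref{main} in the metric. A Hermitian product $\mathfrak q$ on $\cH_p$ induces a quotient metric $\FS(\mathfrak q)$ on $E_p$ through the evaluation maps. \emph{Donaldson's map} is
\[
\mathcal T_p(\mathfrak q)=\frac{N_p}{\rk(E)\Vol(X)}\int_X\FS(\mathfrak q)(\cdot,\cdot)\,d\nu,
\]
and its fixed points are the \emph{$\nu$-balanced} products. We use two known results.

\begin{theorem}[{\cite[Th.\,1.2]{Wan05}, see also \cite[Th.\,4.5]{IP}}]\label{wang}
If $E$ is Mumford stable, then for large $p$ the map $\mathcal T_p$ has a fixed point $\mathfrak q_p$, unique up to scale. Suitably scaled, the metrics $h_p=\FS(\mathfrak q_p)\otimes(h^L)^{-p}$ on $E$ converge smoothly to a metric $h_\infty$ conformal to the Hermite-Einstein metric.
\end{theorem}

\begin{prop}[{\cite[Lem.\,4.2, Cor.\,4.4]{IP}}]\label{diff}
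For the metric $h_p$, the section $\rho_p$ is a constant scalar. The differential of $\mathcal T_p$ at $\mathfrak q_p$ has the same positive eigenvalues, with multiplicities, as the Berezin transform of $h_p$ on Hermitian endomorphisms.
\end{prop}

\medskip\noindent{\bf Proof of Theorem \ref{don}.}
Since $\rho_p$ is scalar, $\cB_p$ commutes with $F\mapsto F^*$. It is thus the complexification of its restriction to Hermitian endomorphisms. By Proposition \ref{diff}, the $\beta_{k,p}$ are the $N_p^2$ positive eigenvalues $\gamma_{k,p}$ for the metric $h_p$.

By Theorem \ref{wang}, the metrics $h_p$ lie in a $\mathcal C^\infty$-compact set, so \eqref{lkp} and \eqref{mainest} hold for them with fixed constants. The operator $\dbar$ does not depend on the metric, so the min-max principle gives $\lambda_k(h_p)=\lambda_k(h_\infty)(1+o(1))$ uniformly in $k$. Finally, conformal metrics on $E$ induce the same metric on $\End(E)$, and hence the same operator $\Box$.
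\qed

\section{Physical interpretation and examples}

With $\hbar=1/p$, Theorem \ref{main} describes two scales. Quantization begins to damp observables at wavelength $\hbar^{1/2}$, the width of a coherent state. On a logarithmic scale, the spectrum then follows the Gaussian law of flat space until wavelength $\hbar$, where the quantum observables run out. The first example shows that the Gaussian law does fail at this second scale.

\begin{ex}\label{sphere}
Let $X=\C\mathbb P^1$ be the round sphere of area $1$, and let $E=\C$. Then $\Ric(\omega)=4\pi\omega$. On spherical harmonics of degree $l\leq p$, we have $\lambda_k=4\pi l(l+1)$ and $\lambda_{k,p}=\lambda_k\,p/(p+1)$. By \cite{Ber75,Zha98},
\[
\gamma_{k,p}=\prod_{j=1}^l\frac{p+1-j}{p+1+j}.
\]
Since $\log\frac{1+x}{1-x}\geq2x+\frac23x^3$ on $[0,1)$, we get
\[
-\log\gamma_{k,p}-\frac{\lambda_{k,p}}{4\pi p}\geq\frac{l^2(l+1)^2}{6(p+1)^3}=\frac{\lambda_k^2}{96\pi^2(p+1)^3}
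\qquad\text{for all }k<N_p^2.
\]
So the remainder in Theorem \ref{main} is optimal at every index, and so is the range $k=o(p^{2n})$ for the equivalence $-\log\gamma_{k,p}\sim\lambda_k/4\pi p$.
\end{ex}

\begin{rmk}
Take $E=\C$. In \cite[Problem 3.5]{IKPS}, a non-decreasing sequence $r_p$ is called \emph{admissible} if
\[
\big\|(\cB_p-e^{-\Box/4\pi p})\,\mathbf 1_{[0,r_p]}(\Box)\big\|=O(p^{-2}),
\]
and the first question asked is whether a positive power of $p$ is admissible. Such a power exists if and only if $\omega$ is Ricci-flat.

To see this, set $\Lambda f=\sum\Ric_{i\bar j}\nabla_j\nabla_{\bar i}f$. The computation in the proof of \cite[Prop.\,3.7]{IP}, valid for any K\"ahler metric, gives
\[
(\cB_p-e^{-\Box/4\pi p})f=-\frac{\Lambda f}{8\pi^2p^2}+O(p^{-3})
\]
for each smooth $f$. The operator on the left satisfies \eqref{kerbound}, so by Lemma \ref{taylor} the remainder has $L^2$-norm at most $Cp^{-3}\|f\|_{H^4}$. If $\Ric(\omega)=0$, then $r_p=\sqrt p$ is admissible. Conversely, if an unbounded sequence is admissible, then $\|\Lambda f\|\leq C\|f\|$ for all finite sums $f$ of eigenfunctions. The principal symbol of $\Lambda$ must then vanish, so $\Ric(\omega)=0$. We do not determine the maximal admissible growth in the Ricci-flat case.
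\end{rmk}

\end{document}
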